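\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\noindent}{\hfill$\lozenge$\medskip}
\newcommand{\defin}{\textbf}
\newcommand{\del}{\backslash}
\newcommand{\om}{\omega}

\title{Edges that can be contracted in any order preserving $3$-connectivity and a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a $3$-connected minor of a $3$-connected graph $G$, and let $d:=|G|-|H|>0$. Costalonga proved that $G$ has a forest with $\lceil (d+1)/2\rceil$ edges, each of which can be contracted on its own keeping $3$-connectivity and an $H$-minor. We prove that $G$ has a forest $F$ with $\lceil d/2\rceil$ edges such that $G/X$ is $3$-connected with an $H$-minor for \emph{every} subset $X$ of $F$. This bound is sharp for every $d\ge4$.
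\end{abstract}
\maketitle

\section{Introduction}

Our graphs are finite and simple, and we simplify after each contraction. A $3$-connected graph has at least four vertices, and $|G|$ is the number of vertices of $G$. An edge $e$ of a $3$-connected graph $G$ is \defin{contractible} if $G/e$ is $3$-connected, and \defin{$H$-contractible} if $G/e$ also has an $H$-minor. Ando, Enomoto and Saito~\cite{AES} showed that there are at least $|G|/2$ contractible edges when $|G|\ge5$. The version with a minor is the following.

\begin{theorem}[Costalonga~\cite{C}]\label{old}
If $H$ is a $3$-connected minor of a $3$-connected graph $G$ and $|G|>|H|$, then $G$ has a forest with $\lceil(|G|-|H|+1)/2\rceil$ edges, each of which is $H$-contractible.
\end{theorem}

Once one of these edges is contracted, nothing is guaranteed about the others. We call a forest $F$ \defin{totally $H$-contractible} if $G/X$ is $3$-connected with an $H$-minor for every set $X$ of edges of $F$. Our main result says that this much stronger conclusion costs at most one edge.

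\begin{theorem}\label{main}
If $H$ is a $3$-connected minor of a $3$-connected graph $G$, then $G$ has a totally $H$-contractible forest with $\lceil(|G|-|H|)/2\rceil$ edges.
\end{theorem}

When $|G|-|H|$ is odd, the two forests have the same size. When it is even, the loss of one edge cannot be avoided in general:

\begin{theorem}\label{sharp}
For every $d\ge4$ there are a $3$-connected graph $G$ and a $3$-connected minor $H$ of $G$ with $|G|-|H|=d$ such that no totally $H$-contractible forest of $G$ has more than $\lceil d/2\rceil$ edges.
\end{theorem}

By the augmentation property of forests, Theorems \ref{old} and \ref{main} combine as follows.

\begin{corollary}
The forest in Theorem \ref{old} can be chosen so that it is totally $H$-contractible after at most one of its edges is discarded.
\end{corollary}

Minors with fewer than four vertices are also allowed in \cite{C}. We cover that case only through $H=K_4$, which gives the bound of \cite{AES} up to an additive constant.

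\begin{corollary}
Every $3$-connected graph $G$ has a forest $F$ with $\lceil|G|/2\rceil-2$ edges such that $G/X$ is $3$-connected for every set $X$ of edges of $F$.
\end{corollary}

Matroid results related to Theorem \ref{old} are due to Whittle~\cite{W} and Costalonga~\cite{C2}. As for simultaneous contractions, \cite[Corollary 1.5]{C3} yields a totally $H$-contractible forest with two edges when $|G|-|H|\ge3$. Brettell, Whittle and Williams~\cite{BWW} study pairs of elements that can be both deleted or both contracted keeping $3$-connectivity and a minor. Geelen and van Zwam~\cite{GZ} find large sets that can be deleted or contracted in this way, provided the branch width is large. Kawarabayashi, Li and Reed~\cite{KLR} use simultaneous contractions of matchings and of triangles, among other operations, to shrink $3$-connected graphs. Theorem \ref{main} needs no width hypothesis and no alternative of deletion.

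The proof works inside the branch sets of a suitable model of $H$. It cuts them into smaller and smaller parts, while ensuring that on average a tree has about two vertices or more. The statement that carries the induction is Theorem \ref{local}. Theorems \ref{local} and \ref{main} are proved in Section \ref{sec-proofs}, and Theorem \ref{sharp} in Section \ref{sec-sharp}.

\section{Preliminaries}

We identify a vertex set with the subgraph it induces. A forest is a set of edges, regarded as a spanning subgraph, so every vertex is a subtree of it. The \defin{neighbors} of a vertex set $Y$ are the vertices outside $Y$ adjacent to $Y$, and the \defin{terminals} of $Y$ are the vertices of $Y$ with a neighbor outside $Y$. A \defin{cubic} vertex is one of degree $3$. Blocks are bridges or maximal $2$-connected subgraphs. If $v$ is in a block $B$ of $A$, the \defin{branch} at $v$ is the component of $A\del E(B)$ containing $v$.

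A nonempty vertex set $Y$ is \defin{trapped} by a forest $F$ if its neighbors lie in $S\cup S'$ for subtrees $S,S'$ of $F$ that avoid $Y$. Allowing $S'$ to be empty, we always take $S$ and $S'$ disjoint. We call $F$ \defin{tame} if no union of two subtrees of $F$ separates $G$. A tame forest $F$ such that $G/F$ has an $H$-minor is totally $H$-contractible.

A \defin{region} is a pair $(G,P)$, where $P\subseteq V(G)$ is connected and every nonempty subset of $P$ has at least three neighbors. We write $R:=V(G)-P$. Edges inside $R$ play no role, and we often write $P$ for $(G,P)$. A \defin{piece} is a region with some designated vertices, called \defin{ghosts}, such that:
\begin{itemize}
\item[(P1)] every triangle of $P$ has at least two cubic vertices;
\item[(P2)] there is no edge $e$ of $P$ for which $(G\del e,P)$ is a region;
\item[(P3)] every ghost is a cubic terminal of $P$ in a triangle of $P$ whose other two vertices, its \defin{mates}, are cubic and are not ghosts.
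\end{itemize}
A ghost will stand for a vertex whose connectivity is secured elsewhere. A forest $F\subseteq E(P)$ is \defin{admissible} if every subset of $P$ trapped by $F$ consists of ghosts. Such a forest has no edge at a ghost, since that edge would trap the other mate. In the absence of ghosts, a connected set is a region exactly when the empty forest is admissible.

A vertex is \defin{cheap} if it is cubic, lies in a triangle of $P$ and is not a ghost. It \defin{earns a bonus} if, in addition, it is isolated in $F$. For a vertex set $X$, put
\[
\om_X(F):=2|F|-|P|+|\{v\in P-X: v\text{ earns a bonus}\}|.
\]
We write $\om$ for $\om_\emptyset$ and $\om_x$ for $\om_{\{x\}}$.

Every $2$-connected block of a piece has at least three terminals. It is \defin{thin} if it has exactly three. A piece is \defin{critical} if all its blocks are thin; this includes the case $|P|=1$. A critical piece has no bridges, so none of its cut vertices is cubic. If it has more than one vertex, it has at least three terminals that are not cut vertices. A terminal $x$ of a thin block $B$ is \defin{loose} in $B$, with respect to $F$, if the other two terminals are joined by a path in $B$ that avoids the tree of $F$ containing $x$.

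\begin{theorem}\label{local}
Let $P$ be a piece and $x\in P$.
\begin{enumerate}
\item[(a)] There is an admissible forest $F$ with $\om_x(F)\ge-1$.
\item[(b)] If $P$ is not critical, there is an admissible forest $F$ with $\om(F)\ge0$.
\item[(c)] If $P$ is critical and $x$ is a terminal but not a ghost, the forest in (a) can be chosen so that, for every block $B$ containing $x$, either $x$ is loose in $B$, or $B$ is a triangle and the tree containing $x$ consists of two cubic vertices of $B$.
\end{enumerate}
\end{theorem}

Besides the theorems of Menger and K\H{o}nig, the proof uses only the following form of Tutte's Triangle Lemma.

\begin{lemma}[see {\cite[Lemma 8.7.7]{O}}]\label{tutte}
If $T$ is a triangle of a $3$-connected graph $G$ and $G\del e$ is $3$-connected for no edge $e$ of $T$, then $T$ has at least two cubic vertices.
\end{lemma}

The next lemma explains the bonus.

\begin{lemma}\label{pendant}
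Let $v$ be a cubic vertex, isolated in a forest $F$, with neighbors $s,t,v'$, where $st$ is an edge. If $F$ is tame, so is $F+vv'$. If $F$ is admissible for a piece containing $v$ and $v'$, so is $F+vv'$.
\end{lemma}
\begin{proof}
Let $Y$ be trapped by subtrees $S,S'$ of $F+vv'$ with $vv'$ in $S$. If $Y$ is not adjacent to $v$, then it is trapped by $S-v$ and $S'$. Otherwise $Y+v$ is, because $st$ is an edge. Both statements follow.
\end{proof}

\section{Lemmas}

Consider a partition of a set $P\subseteq V(G)$ into connected sets, called \defin{cells}. For a cell $A$, let $G_A$ be obtained by contracting each of the other cells to a vertex. The partition is \defin{stable} if every $(G_A,A)$ is a region. The ghosts of $A$ are the ghosts of $P$ whose triangle lies in $A$. The \defin{quotient} is obtained by contracting all cells. A \defin{model} of the $3$-connected graph $H$ is such a partition of $P=V(G)$, with no ghosts, whose quotient has a spanning subgraph isomorphic to $H$.

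\begin{lemma}\label{model}
A $3$-connected graph $G$ with an $H$-minor has a stable model of $H$.
\end{lemma}
\begin{proof}
Choose a model minimizing the total number of blocks of its cells. Suppose that a connected subset $Y$ of a cell $A$ has at most two neighbors in $G_A$. As $G$ and $H$ are $3$-connected, these are a vertex $z\in A$ and a contracted cell $A'$. Transfer $Y$ to $A'$. The result is a model with the same quotient, and $A$ loses a block.

Suppose that a block $B$ of $A'\cup Y$ has no edge of $A'$. Then $A'$ lies in the branch at a single vertex $s$ of $B$, and $\{s,z\}$ separates $G$, which is impossible. So $A'$ gains no block, contradicting the choice of the model.
\end{proof}

\begin{lemma}\label{glue}
Given a stable partition of $P$, let $F_A$ be admissible for $(G_A,A)$ for each cell $A$, and let $F$ be the union of these forests. If the quotient of $(G,P)$ is a region, then $F$ is admissible. If the partition is a model of $H$, then $F$ is tame.
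\end{lemma}
\begin{proof}
Let $Y\subseteq P$ be trapped by $S$ and $S'$. A cell containing neither $S$ nor $S'$ either lies in $Y$, or avoids $Y$ and its neighbors.

Suppose that $Y$ includes no cell and meets the cell $A$. Then we may assume that $S\subseteq A$. In $G_A$, the set $Y\cap A$ is trapped by $S$ and the image of $S'$. So $Y$ consists of ghosts.

If $Y$ includes cells, then these cells have at most two neighbors in the quotient, namely the images of $S$ and $S'$. This proves the first statement. For the second, if $S\cup S'$ separated $G$, then every component of $G-(S\cup S')$ would include a cell, and the images of $S$ and $S'$ would separate the quotient.
\end{proof}

Call $G$ \defin{$H$-minimal} if it is $3$-connected with an $H$-minor, but no $G\del e$ is. A \defin{division} is either a stable partition of a piece whose quotient is a region, or a stable model of $H$ in an $H$-minimal graph.

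\begin{lemma}\label{cells}
In a division, every triangle inside a cell has two vertices that are cubic in $G$, and every $(G_A,A)$ is a piece. If $e$ is one of at least two edges between two cells, then one of these cells, $A$, has a subset $Y$ such that $e$ is the only edge from $Y$ to the other cell and $Y$ has at most two further neighbors in $G_A$.
\end{lemma}
\begin{proof}
The first assertion is (P1) for divisions of a piece. For models it follows from Lemma \ref{tutte}, since deleting an edge of the triangle preserves the model. Cubic vertices of $A$ remain cubic in $G_A$, so the cells satisfy (P1) and (P3).

Let $e$ be an edge inside a cell, or an edge as in the statement. If the partition were stable in $G\del e$, then Lemma \ref{glue}, with empty forests and no ghosts, would contradict (P2) or $H$-minimality. This gives (P2) for the cells, and also the set $Y$.
\end{proof}

Contracting cells may create bonuses that do not exist in $P$. A \defin{pivot} of a division is a vertex $z$ that is cheap in its cell $A$ but not cubic in $G$. It has exactly two neighbors in $A$, which are adjacent and cubic in $G$. Its other neighbors, at least two, lie in a single cell $A'$. To \defin{move} $z$ is to transfer it to $A'$.

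\begin{lemma}\label{move}
Pivots are pairwise nonadjacent. Moving any set of pivots gives a division and creates no new pivot.
\end{lemma}
\begin{proof}
The first statement follows from Lemma \ref{cells}, so it suffices to move one pivot $z$ from $A$ to $A'$. The cells remain connected and the quotient is unchanged. Since the two neighbors of $z$ in $A$ are adjacent, the following holds for every forest in $A-z$:
\begin{equation}\label{lift}
\text{if $Y\subseteq A-z$ is trapped in the new cell, then $Y$ or $Y+z$ is trapped in the old cell.}
\end{equation}
So $A-z$ is a region. If $Y\subseteq A'+z$ had at most two neighbors in the graph of its new cell, then $Y-z$ would be nonempty with at most two neighbors in $G_{A'}$. Hence we have a division.

In $A-z$ only the two cubic neighbors of $z$ are affected. In $A'$ no degree decreases, and the other two vertices of a triangle through $z$ are cubic in $G$. So there is no new pivot.
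\end{proof}

For a cell $A$, let $\bar A$ consist of $A$ and the pivots adjacent to it. It is a cell of a division by Lemma \ref{move}, and hence a piece. Every pivot lies in exactly two of the pieces $\bar A$ and is cheap in at least one.

\begin{lemma}\label{share}
Declare each pivot a ghost in exactly one piece $\bar A$ in which it is cheap. Let $F_A$ be admissible for $\bar A$, and let $F$ be the union of these forests. Then $F$ is admissible (tame, for a model) and lies inside the cells of the division that places each pivot where it is not a ghost. If $\zeta$ is the number of pivots that earn a bonus in no $F_A$, and $X$ contains no pivot, then
\[\om_X(F)\ge\zeta+\sum_A\om_X(F_A).\]
\end{lemma}
\begin{proof}
The new ghosts satisfy (P3), and $F_A$ has no edge at them. By \eqref{lift}, $F_A$ remains admissible when they are moved out of $\bar A$. So Lemma \ref{glue} applies. Each pivot is counted twice in $\sum_A|\bar A|$ and earns at most one bonus. By Lemma \ref{move}, every other vertex that earns a bonus in some $F_A$ also earns one in $F$.
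\end{proof}

The next two lemmas deal with pieces that are not $2$-connected.

\begin{lemma}\label{bridge}
Let $x_1x_2$ be a bridge of a piece $(G,P)$, and let $P_i$ be the component of $P\del x_1x_2$ containing $x_i$. Then each $(G,P_i)$ is a piece. If $F_i$ is admissible for $P_i$, then $F:=F_1\cup F_2+x_1x_2$ is admissible for $P$, and $\om(F)\ge\om_{x_1}(F_1)+\om_{x_2}(F_2)+2$.
\end{lemma}
\begin{proof}
Let $Y\subseteq P$ be trapped by subtrees $S,S'$ of $F$. If $Y$ avoids $x_1$ and $x_2$, then each nonempty $Y\cap P_i$ is trapped by $F_i$, so $Y$ consists of ghosts. Suppose that $x_1\in Y$. As $x_1$ is not a ghost, $Y\cap P_1$ is not trapped by $F_1$, so neither $S$ nor $S'$ lies in $P_2$. Thus $P_2\subseteq Y$. Now $S$ and $S'$ must be two neighbors of $P_2$ in $R$. Hence $Y=P$, although $P$ has three neighbors. So $F$ is admissible.

The same argument in $G\del e$, with empty forests and no ghosts, shows that $P_i$ inherits (P2). The rest is immediate.
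\end{proof}

A piece is \defin{reduced} if it is $2$-connected and each terminal $v$ has exactly one neighbor in $R$, its \defin{label} $\ell(v)$. A $2$-connected piece has three disjoint edges to $R$. Indeed, otherwise two vertices would cover all edges between $P$ and $R$, and the rest of $P$ would have at most two neighbors. In particular, a reduced piece has three terminals with distinct labels.

\begin{lemma}\label{blocks}
Let $B_0$ be a block of a bridgeless piece $P$, and let $X\subseteq B_0$ with $|X|\le1$. Every block $B$ can be made into a reduced piece with the same terminals, and given a vertex $x_B$, so that:
\begin{enumerate}
\item[(a)] each ghost of $B$ is a ghost of $P$, or lies outside $X$ and is not cubic in $G$;
\item[(b)] if each $F_B$ is admissible for $B$, then their union $F$ is admissible for $P$ and
\[\om_X(F)\ge\om_X(F_{B_0})+\sum_{B\ne B_0}\big(\om_{x_B}(F_B)+1\big).\]
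\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $P=B_0$. Keep just one edge to $R$ at each terminal, including three disjoint edges. By $2$-connectivity, this leaves a region. Declare as ghosts the vertices outside $X$ that have become cheap. By (P1), we obtain a piece. In $G$ a new ghost has two neighbors in $R$ and further neighbors in $P$, so it is not trapped there. As ghosts are pairwise nonadjacent, (b) follows.

Otherwise, write $P=P_1\cup P_2$, where $B_0\subseteq P_1$, the two sets share only a cut vertex $z$, and no edge joins $P_1-z$ to $P_2-z$. Let $G_i$ be obtained from $G-(P_{3-i}-z)$ by giving $z$ a new neighbor outside $P_i$. We note that:
\begin{equation}\label{two}
\text{if $z\in Y\subseteq P$ and $D$ is a component of $P-z$, then $Y$ has two neighbors in $D\cup R$.}
\end{equation}
Indeed, either $Y\cap D$ is nonempty and has two neighbors other than $z$, or $Y$ avoids $D$ and $z$ has two neighbors in $D$. Hence $(G_i,P_i)$ is a region. Declare $z$ a ghost of $P_1$ if it is cheap there and not in $X$.

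Let $F_i$ be admissible for $P_i$, and let $Y\subseteq P$ be trapped by subtrees $S,S'$ of $F_1\cup F_2$. If $z\notin Y$, then each nonempty $Y\cap P_i$ is trapped by $F_i$. If $z\in Y$, then $Y\cap P_2$ is not trapped by $F_2$, so neither $S$ nor $S'$ lies in $P_1$. Then $P_1\subseteq Y$, both $S$ and $S'$ lie in $R$, and $Y=P$, a contradiction. So $F_1\cup F_2$ is admissible. As in Lemma \ref{bridge}, this argument also gives (P2) for each $P_i$. Finally,
\[\om_X(F_1\cup F_2)\ge\om_X(F_1)+\om_z(F_2)+1.\]
The lemma follows by induction, applied to $P_1$ with $X$ and to $P_2$ with $\{z\}$.
\end{proof}

\begin{lemma}\label{loose}
Let $F$ be admissible for a reduced thin piece $B$, and let $x$ be a terminal that is not a ghost. Then $x$ is loose, or $B$ is a triangle with a ghost and $F$ is the edge between its mates.
\end{lemma}
\begin{proof}
Suppose that $x$ is not loose, and let $T$ be its tree. Each component of $B-T$ contains at most one terminal of $B$, so it is trapped. Thus $T$ consists of all the vertices that are not ghosts. A leaf $p$ of $T$ has two neighbors outside $T$, so it is a mate of a ghost $g$. Let $q$ be the other mate. If the third neighbor of $p$ were a ghost $g'$, then $\{g,g',p,q\}$ would have at most two neighbors. So $p$ is a terminal. As $q$ is not a cut vertex, $B=\{g,p,q\}$.
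\end{proof}

Loose terminals allow us to add an edge between two cells.

\begin{lemma}\label{add}
Let $F$ be admissible for a piece $P$, and let $A\subseteq P$ be a connected set that no edge of $F$ leaves. Let $B$ be a thin block of $A$ with terminals $m,v_1,v_2$. Suppose that $m$ is loose and has exactly one neighbor $y$ in $P-B$, with $y\notin A$. Suppose also that there are disjoint paths $Q_i$ from $v_i$ to $R$, avoiding $y$, each consisting of a path in the branch at $v_i$ followed by vertices outside $A$ that are isolated in $F$. Then $F+my$ is admissible.
\end{lemma}
\begin{proof}
Otherwise some $Y\subseteq P$ is trapped by subtrees $S,S'$ of $F+my$ but is not trapped by $F$. We may assume that $my$ is in $S$. The component $S_m$ of $S\del my$ containing $m$ is adjacent to $Y$ and lies in $B-\{v_1,v_2\}$, so $Y$ meets $B$. If $Y$ avoided $v_1$ and $v_2$, then $Y\cap B$ would be trapped by $S_m$ and $S'$ and would contain no ghost. So assume that $v_1\in Y$.

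As $S$ avoids $Q_1\cup Q_2$, the subtree $S'$ meets $Q_1-v_1$. Hence $S'$ avoids $B\cup Q_2$. Since $m$ is loose, $Y$ contains $v_2$ and then all of $Q_2$, which is impossible.
\end{proof}

We now describe the divisions to be used. Let $P$ be a reduced piece. Let $P'$ be either $P$, or $P-a$ for a terminal $a$, called the \defin{apex}. A vertex of $P'$ \defin{carries} its own label, if it has one, and also $\ell(a)$ if it is adjacent to the apex. It is \defin{marked} if it carries some label. For $A\subseteq P'$, let $A^+$ be obtained from $A$ by adding a vertex $r$ adjacent to its marked vertices. The set $A$ is \defin{anchored} if it is connected, it carries two distinct labels, and $A^+$ is $2$-connected. For instance, a nontrivial path whose ends carry distinct labels is anchored. A \defin{split} is a partition $(P_1,P_2)$ of $P'$ into two anchored sets, its \defin{sides}, both adjacent to the apex if there is one. Edges between the sides are \defin{cross edges}.

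\begin{lemma}\label{split}
Any two disjoint anchored sets, both adjacent to the apex if there is one, extend to the sides of a split. The sides of a split, together with the apex, form a division. Moving pivots of a split gives a split.
\end{lemma}
\begin{proof}
Extend the sets to disjoint anchored sets $P_1,P_2$ with maximal union. A component $C$ of $P'-(P_1\cup P_2)$ has three neighbors, at least one of them in $P_1\cup P_2$. So $C$ has two neighbors in some $P_i$, or has one such neighbor and a marked vertex. In both cases a path in $C$ can be added to $P_i^+$ as an ear. Thus there is no such $C$.

Suppose that a nonempty $Y\subseteq P_1$ has at most two neighbors after $P_2$ is contracted. One of them is the image of $P_2$. If the other is in $P_1$, it is a cut vertex of $P_1^+$. If not, then $Y=P_1$ carries at most one label. So the partition is stable. The quotient is an edge whose ends have two labels each, or a triangle in which each side has a label other than $\ell(a)$. As there are three labels in all, it is a region.

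Finally, a pivot is unmarked, has just two neighbors on its own side, which are adjacent, and has at least two on the other. So moving it keeps both sides anchored.
\end{proof}

Let $m$ be a vertex of a critical side that has a cross edge and is not a cut vertex of that side. Let $v_1,v_2$ be the other terminals of its block. We call $m$ \defin{movable} if this block is not a triangle and there are labels $\lambda_1\ne\lambda_2$ such that the branch at $v_i$ carries $\lambda_i$.

\begin{lemma}\label{movable}
Let $C$ be a critical side of a split without apex of a reduced piece $P$ with no cheap terminal.
\begin{enumerate}
\item[(a)] $C$ has a movable vertex.
\item[(b)] If $m$ is movable and has at least two cross edges, then $(C-m,(P-C)+m)$ is a split.
\item[(c)] If a proper subset $Y$ of $C$ has exactly one cross edge $my$, with $m\in Y$, and at most two neighbors other than $y$, then $m$ is movable.
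\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a block of $C$ is a triangle. It has two cubic vertices, and one of them is marked because $C^+$ is $2$-connected. That vertex is a ghost, so all three are cubic and $C$ is this triangle. A second marked vertex is then a cheap terminal. So no block of $C$ is a triangle.

Hence a vertex $m$ that has a cross edge and is not a cut vertex is movable as soon as both branches contain marked vertices and $C-m$ carries two labels. Since $C$ is anchored, this always holds when $m$ is unmarked.

(a) We may therefore assume that all terminals of $C$ that are not cut vertices are marked. There are at least three of them, and every branch contains one. Since $P$ is $2$-connected, two of them, $m$ and $m'$, have cross edges. The sets $C-m$ and $C-m'$ share a marked vertex, so one of them carries two labels.

(b) Only the $2$-connectivity of $(C-m)^+$ needs proof. Suppose that $D$ is a component of $C-m-s$ with no marked vertex. It is adjacent to $m$, so it meets the block $B$ of $m$. As $D$ has three neighbors, it contains a terminal of $B$, say $v_1$. The branch at $v_1$ has a marked vertex, so it contains $s$. But then $D$ includes $B-m$ and the branch at $v_2$, which has a marked vertex.

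(c) The argument for \eqref{two} shows that, for every component $D$ of $C-m$, the set $Y$ has two neighbors in $D\cup R$. They are not both in $R$, since $Y\ne C$. So $m$ is not a cut vertex, and we may assume that it is marked. The two neighbors are then $\ell(m)$ and a vertex $s\in C$. The block of $m$ lies in $Y+s$. The nonempty set $Y-m$ has three neighbors, so it carries $\ell(m)$. Thus $C-m$ carries two labels.

Suppose that the branch at $v_1$ has no marked vertex. Then it is $\{v_1\}$, and $v_1$ has a cross edge. So $v_1=s$ and $Y=C-v_1$. Hence $C$ carries only $\ell(m)$, a contradiction. The same applies to $v_2$, so $m$ is movable.
\end{proof}

\section{Proofs for the Theorems}\label{sec-proofs}

Proofs of claims end with the symbol $\lozenge$.

\begin{proof}[Proof of Theorem \ref{local}]
We use induction on $|P|$. The case $|P|=1$ is trivial, and a forest as in (b) satisfies (a). If $P$ has a bridge, we apply Lemma \ref{bridge}. If not, Lemma \ref{blocks} derives (a) and (b) from the same statements for reduced pieces: take $X=\{x\}$ for (a), and take $X=\emptyset$ with $B_0$ not thin for (b). The forest so obtained satisfies (c) by Lemma \ref{loose}. Indeed, the mates of a ghost of a block are cubic in $G$, by (P1) and (P3), and so lie in no other block.

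So let $P$ be reduced. Our goal is an admissible forest $F$ such that
\begin{equation}\label{goal}
\om(F)\ge0,\quad\text{or}\quad P\text{ is thin and }\om_x(F)\ge-1.
\end{equation}
We may assume that $x$ is a terminal, because any other vertex earning a bonus can be covered using Lemma \ref{pendant} without decreasing $\om$. If $P$ is a triangle, take the edge between the mates if there is a ghost, and the empty forest otherwise. So assume that $|P|\ge4$ and that no admissible forest satisfies \eqref{goal}.

A split without apex is \defin{successful} if $P$ has an admissible forest with $\om\ge0$. A split with apex $a$ is \defin{successful} if $P$ has an admissible forest with $\om_a\ge-1$ in which $a$ is isolated. By our assumption, no split without apex or with a cheap apex is successful.

\begin{claim}\label{count}
A split is successful if neither $\bar P_1$ nor $\bar P_2$ is critical, or if it has a pivot and one of them is not critical, or if it has at least two pivots.
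\end{claim}
\begin{subproof}
By Lemma \ref{share}, it suffices to obtain $\om(F_1)+\om(F_2)+\zeta\ge0$, where $F_i$ is admissible for $\bar P_i$. Credit each pivot counted in $\zeta$ to the piece in which it is not a ghost. By induction, each $\bar P_i$ contributes at least $-1$, and at least $0$ if it is not critical. It also contributes at least $0$ if some pivot $z$ is not a ghost in it, since we can choose $F_i$ with $\om_z(F_i)\ge-1$.

This settles the first case. If there is a pivot and $\bar P_2$ is not critical, make that pivot a ghost of $\bar P_2$ if it is cheap there; otherwise $\zeta\ge1$. If there are at least two pivots, give each piece a pivot that is not a ghost in it, if possible. If this is impossible, then all pivots are cheap in only one and the same piece, and $\zeta\ge2$.
\end{subproof}

\begin{claim}\label{single}
A split is successful if $P_2$ contains no pivot and $P_1$ is critical with a movable vertex $m$ that has exactly one cross edge $my$ and is not adjacent to the apex.
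\end{claim}
\begin{subproof}
Let $Z$ be the set of pivots, and make them ghosts of $\bar P_1=P_1$. By induction, choose $F_1$ with $\om_m(F_1)\ge-1$ and $m$ loose, and choose $F_2$ for $\bar P_2$ with $\om_y(F_2)\ge-1$. By Lemma \ref{share}, $F_1\cup F_2$ is admissible.

A pivot is unmarked and has just two neighbors in $P_1$, which are adjacent. So it is not in the block of the movable vertex $m$, and paths in the branches can avoid it. Thus Lemma \ref{add} applies with $A=P_1-Z$, one of the paths possibly passing through the apex. The forest $F_1\cup F_2+my$ proves the claim.
\end{subproof}

\begin{claim}\label{nocheap}
$P$ has no cheap terminal.
\end{claim}
\begin{subproof}
Suppose that $a$ is a cheap terminal, with $a=x$ if $x$ is cheap. If $P$ is thin, then $\om_a(F)\ge-1$ implies \eqref{goal}. Let $abu$ be the triangle at $a$, with $b$ cubic. As $P$ is $2$-connected and $|P|\ge4$, the third neighbor $b'$ of $b$ is in $P$, and $P-a$ is $2$-connected.

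We first describe a construction that will be used twice. Suppose that $Q$ is a path from $u$ to a label $\lambda\ne\ell(a)$, which is either the edge $u\lambda$ or a path $uc\lambda$ with $c$ cheap. Suppose that $P_0:=P-a-V(Q)$ contains $b$ and $b'$, and that $P_0$ and the remaining single vertices form a division. Put $D:=P_0-b$, which is a piece by Lemma \ref{bridge}. An \emph{escape} is a path from $u$ to a label other than $\lambda$ with all its inner vertices in $D$.

Let $F_0$ be admissible for $D$, and let $T$ be its tree containing $b'$. By Lemmas \ref{bridge} and \ref{glue}, $F_0+bb'$ is admissible for $P$, and $\om(F_0+bb')\ge\om_{b'}(F_0)$. Moreover:
\begin{equation}\label{escape}
\text{if an escape avoids $T$, then $F_0+bb'+ab$ is admissible, with $\om_a\ge\om_{b'}(F_0)+1$.}
\end{equation}
To see this, note that a newly trapped set is adjacent to $a$, and one of its two subtrees contains $ab$. So the set contains $u$. The other subtree must then meet both $Q-u$ and the escape. This is impossible, because the vertices of $Q$ are isolated in the forest.

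It follows that
\begin{equation}\label{crit}
\text{if there is an escape, then $D$ is critical.}
\end{equation}
Otherwise take $F_0$ with $\om(F_0)\ge0$. Then $F_0+bb'$ satisfies \eqref{goal} unless $b'$ earns a bonus in $D$. In that case $T=\{b'\}$, a shortest escape avoids $b'$, and \eqref{escape} gives \eqref{goal}.

Let $W$ be the set of terminals other than $u$ whose label is not $\ell(a)$.

\emph{Case 1: $|W|\ge2$.} There are two disjoint paths from $\{b,u\}$ to $W$ in $P-a$. So there is a split $(K,L)$ with apex $a$ such that $b\in K$, $u\in L$ and $L$ meets $W$. Choose it with $L$ minimal. As $u$ is not a pivot, $bb'$ is a bridge of $\bar K$. By Claim \ref{count}, there are no pivots and $L$ is critical.

Let $c\in L\cap W$. By Lemma \ref{split} and the minimality of $L$, no ear for $K^+$ through $L$ avoids a $u$--$c$ path of $L$. An end-block of $L$ without its cut vertex contains a marked vertex and a vertex with a cross edge, and so contains an ear. Hence the blocks of $L$ form a chain, with $u$ in the first block $B$ and $c$ in the last, and neither is a cut vertex. Let $u,v,m$ be the terminals of $B$, where $v$ is its cut vertex, or $v=c$ if $L=B$.

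Suppose that $B$ is a triangle. Since $u$ is not cubic, $v$ and $m$ are, so $L=\{u,c,m\}$. Then $c$ is cheap, and $m$ has a cross edge because $P-a$ is $2$-connected. Take $Q=uc\,\ell(c)$, so that $P_0=K+m$. The quotient is $K_4$ without the edge $ac$, where $a$ and $c$ have distinct labels and a third label is adjacent to $u$ or to $P_0$. So we have a division and an escape. But $m$ is a leaf of $D$, contradicting \eqref{crit}. Thus $B$ is not a triangle.

If $m$ is unmarked, then it is movable, and it has only one cross edge by the minimality of $L$. This contradicts Claim \ref{single}. If $m\in W$, then $m$ can play the role of $c$, so $L=B$. One of $m$ and $c$ then has a cross edge and forms an ear by itself, again contradicting minimality.

So $\ell(m)=\ell(a)$. Now $m$ and $c$ anchor $L$ without the help of the apex. Hence $(K+a,L)$ is a split without apex, and its only possible pivot is $u$. Take an admissible forest for $K$ with $\om\ge0$. As $b$ is in no triangle of $K$, adding $ab$ gives a forest for $K+a$ with $\om\ge1$, by Lemma \ref{bridge}. Its union with a forest for $L$ with $\om_u\ge-1$ satisfies \eqref{goal}, a contradiction.

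\emph{Case 2: $|W|\le1$.} Since there are three labels, $|W|=1$, and $u$ is a terminal whose label $\lambda$ belongs to no other terminal. Take $Q=u\lambda$. The quotient is a triangle with three distinct labels, so we have a division. As $u$ has a neighbor in $D$ and $W\subseteq D$, there is an escape. So $D$ is critical.

If $D=\{b'\}$, then $b'$ is a cheap terminal adjacent to $u$, and $P$ is thin. The forest $\{ab\}$ is admissible, by Lemma \ref{glue} with cells $\{a,b\},\{u\},\{b'\}$, and it has $\om_a=-1$. So $|D|>1$. Choose $F_0$ by (a) and (c) for $b'$. By \eqref{escape}, every escape meets $T$.

A component of $D-b'$ is adjacent to $u$, as $P$ is $2$-connected, and to a label, as it has three neighbors. So some escape avoids $b'$. If $b'$ were loose in all its blocks, we could reroute this escape to avoid $T$. Hence $T=\{b',t\}$ consists of two cubic vertices of a block $\{b',t,g\}$ of $D$.

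The connected set $D-T$ is not adjacent to both $u$ and a label. Nor is it adjacent to two labels, since $g$ would then be a cut vertex of $P$. So it is trapped, which means that $D-T=\{g\}$ and $g$ is a ghost. Thus $ut$ is an edge and $P$ is thin. Apply \eqref{escape} to the empty forest, which has $\om_{b'}=-2$, and to the escape $utg\,\ell(g)$. We obtain $\om_a\ge-1$, a contradiction.
\end{subproof}

\begin{claim}\label{notthin}
$P$ is not thin.
\end{claim}
\begin{subproof}
Suppose that $a,b,c$ are the terminals of $P$. By Claim \ref{nocheap}, a forest with $\om\ge-1$ gives a contradiction.

Suppose that $a$ is in a triangle $apq$ of $P$. Then $a$ is a ghost or is not cubic, so $p$ and $q$ are cheap and hence are not terminals. There are two disjoint paths from $\{p,q\}$ to $\{b,c\}$ in $P-a$, since otherwise some subset of $P$ would have at most two neighbors. They extend to a split with apex $a$, in which $p$ and $q$ are leaves of $\bar P_1$ and $\bar P_2$. Claim \ref{count} gives a contradiction. So no terminal is in a triangle of $P$, and there are no ghosts.

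Let $F$ be admissible for $(G,P-a)$. A subset of $P$ trapped by $F$ contains $a$, so one of its two subtrees is $\ell(a)$. It equals $\{a\}$, since otherwise removing $a$ would leave a trapped set. Thus:
\begin{equation}\label{up}
\text{$F$ is admissible for $P$ unless one tree of $F$ contains all neighbors of $a$ in $P$.}
\end{equation}
With empty forests in $G\del e$, this also shows that $P-a$ satisfies (P2). So it is a piece.

\emph{Case 1: $P-a$ is critical.} It has a terminal $m\notin\{b,c\}$ that is not a cut vertex. Let $B$ be its block, with terminals $m,v_1,v_2$. The only neighbor of $m$ outside $B$ is $a$. The union of $B-v_{3-i}$ with the branch at $v_i$ has three neighbors, so this branch contains $b$ or $c$. If $B$ were a triangle, some $v_i$ would be cubic, and so equal to $b$ or $c$. Hence $B$ is not a triangle, and there is a forest $F$ for $P-a$ with $\om_m(F)\ge-1$ and $m$ loose. The tree of $m$ contains no other neighbor of $a$. By \eqref{up} and Lemma \ref{add}, $F+ma$ is admissible for $P$, and it has $\om\ge0$.

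\emph{Case 2: $P-a$ is not critical.} Take $F$ for $P-a$ with $\om(F)\ge0$. By \eqref{up}, one tree $T$ of $F$ contains all neighbors of $a$ in $P$. We use the following fact.
\begin{itemize}
\item[($*$)] Let $T'$ be a subtree of $T$ whose neighbors all lie in $T+a$. If at most two edges of $T$ leave $T'$, then exactly two do, and every vertex of $T'$ is adjacent to $a$.
\end{itemize}
Indeed, no vertex $v$ of $T'$ is trapped, so either $\deg_T(v)\ge3$, or $\deg_T(v)=2$ and $v$ is adjacent to $a$. The number of edges leaving $T'$ is $2+\sum_{v\in T'}(\deg_T(v)-2)$, and ($*$) follows.

Let $p$ be a leaf of the smallest subtree of $T$ containing the neighbors of $a$, and let $q$ be its neighbor in that subtree. Then $p$ is adjacent to $a$, so $q$ is not. Let $T^p$ be the component of $T\del pq$ containing $q$. The forest $F-pq+pa$ has $\om\ge-1$, so it traps some $Y\subseteq P$ by subtrees $S$ and $S'$. By \eqref{up}, $F-pq$ is admissible for $P$. So we may assume that $pa$ is in $S$ and that $Y$ is adjacent to $a$. In particular, $Y$ meets $T^p$. Also $Y\subseteq T$, since otherwise $Y-T$ would be trapped by $F$.

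If $S'\subseteq T$, apply ($*$) to a maximal subtree of $T^p$ inside $Y$. It has an edge of $T$ to $S-a$, which must be $qp$. So $q$ is adjacent to $a$, a contradiction. Hence $S'$ avoids $T$, and $T^p\subseteq Y$. Thus all neighbors of $T^p$ outside $T+a$ lie in a single tree $U_p$ of $F$.

Repeat this for a second leaf $p'$. As $T=T^p\cup T^{p'}$ is not trapped, $U_p\ne U_{p'}$. So ($*$) applies to $T^p\cap T^{p'}$, which contains $q$. Again $q$ is adjacent to $a$, a contradiction.
\end{subproof}

From now on, splits have no apex. One exists, as follows. By Claim \ref{notthin}, there are distinct terminals $t_1,\dots,t_4$ such that the first three have distinct labels and $\ell(t_4)\notin\{\ell(t_2),\ell(t_3)\}$. Two disjoint paths from $\{t_2,t_3\}$ to $\{t_1,t_4\}$ extend to a split.

\begin{claim}\label{cactus}
There are no splits $(C_1,C_2-z)$ and $(C_1-z,C_2)$, with $C_1\cap C_2=\{z\}$ and no pivot other than possibly $z$, such that $C_1$ and $C_2$ are both critical.
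\end{claim}
\begin{subproof}
As $P$ is $2$-connected, some edge $e$ joins $C_1-z$ to $C_2-z$. Apply Lemma \ref{cells} to $e$ and the first split, noting that $z$ has a cross edge. For some $i$, we get a set $Y\subseteq C_i-z$ whose only edge to $P-C_i$ is $e$, and which has at most two further neighbors. Lemma \ref{movable}(c) and Claim \ref{single} now give a successful split.
\end{subproof}

By Claims \ref{count} and \ref{cactus} and Lemmas \ref{move} and \ref{split}, no split has a pivot. So every split has a critical side. Let $C$ be a smallest critical side of a split. By Lemma \ref{movable}(a), it has a movable vertex $z$, and by Claim \ref{single} this vertex has at least two cross edges. So $(C-z,(P-C)+z)$ is a split by Lemma \ref{movable}(b). By the choice of $C$, the side $(P-C)+z$ is critical. This contradicts Claim \ref{cactus} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
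A totally $H$-contractible forest of a spanning subgraph is also one of $G$. So we may assume that $G$ is $H$-minimal. By Lemma \ref{model}, it has a stable model of $H$, which is a division. Let $X$ consist of one vertex from each cell, none of them a pivot. Theorem \ref{local}(a) and Lemma \ref{share} give a forest $F$ such that:
\begin{enumerate}
\item[(i)] $F$ is tame;
\item[(ii)] $F$ lies inside the cells of a model of $H$ with one vertex of $X$ in each cell;
\item[(iii)] $\om_X(F)\ge-|H|$, where $P=V(G)$.
\end{enumerate}
Choose a largest such forest. Suppose that a vertex $v\notin X$ earns a bonus. Let $s,t,v'$ be its neighbors, where $st$ is an edge. The forest $F+vv'$ is tame by Lemma \ref{pendant}. It satisfies (iii), as at most two bonuses are lost.

It also satisfies (ii). Indeed, suppose that $v'$ is not in the cell $A$ of $v$, and transfer $v$ to the cell of $v'$. Since $A$ has a vertex of $X$, we may assume that $s\in A$. Then $A-v$ is connected, and the edges $sv$ and $st$ preserve the adjacencies between cells that were provided by $vv'$ and $vt$.

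This contradicts the choice of $F$. So (iii) reads $2|F|-|G|\ge-|H|$. By (i) and (ii), $F$ and all its subforests are totally $H$-contractible.
\end{proof}

\section{Sharpness}\label{sec-sharp}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use three graphs $J_i$ with $|J_i|=i+1$, each with some vertices called \emph{ports}. The graph $J_1$ is $K_2$, and both vertices are ports. The graph $J_4$ is $K_{2,3}$, and its ports are the three vertices of degree $2$. The graph $J_6$ is the cube with one vertex deleted. It has vertices $o,a_1,a_2,a_3$ and ports $t_1,t_2,t_3$, where $a_i$ is adjacent to $o$ and to each $t_j$ with $j\ne i$.

Write $d$ as a sum of $4$'s, $6$'s and at most one $1$. Let $J$ be the disjoint union of the corresponding graphs, let $s:=|E(J)|$, and let $K$ be a complete graph on $6s$ new vertices. For each component of $J$, partition $V(K)$ into equal classes, one for each port, and join each port to its class. The resulting graph $G$ is $3$-connected, since every vertex of $J$ has three paths to $K$ that share only their first vertex. The graph $H:=G/E(J)$ is also $3$-connected, with $|G|-|H|=d$ and $|E(G)|-|E(H)|=s$.

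Let $F$ be totally $H$-contractible. An edge outside $J$ lies in at least $2s-1$ triangles, so contracting it leaves fewer edges than $H$ has. Hence $F\subseteq E(J)$. Moreover, $F$ traps no subset of $V(J)$.

Consider a copy of $J_4$ or $J_6$. Suppose that two of its ports are in the same tree, and take a shortest path of $F$ between two ports. Some vertex that is not a port lies off this path. The set of such vertices is trapped by the path and the third port, a contradiction. So the three ports are in distinct trees, and $F$ has at most two edges in each $J_4$.

If $F$ had four edges in a copy of $J_6$, then every vertex of that copy would be in the tree of a port. By symmetry, $F$ would contain the path $oa_2t_1$, which together with $t_2$ traps $a_3$. So $F$ has at most three edges in each $J_6$. Summing over the components of $J$ gives $|F|\le\lceil d/2\rceil$.
\end{proof}

\end{document}
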